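\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Noncommutative $L^p$ isometries]{A short proof of the noncommutative $L^p$ Banach-Stone theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sherman's theorem that, for $1<p<\infty$, $p\ne2$, a surjective isometry between the $L^p$ spaces of arbitrary von Neumann algebras is implemented by a Jordan *-isomorphism and a unitary. The isometry is shown to conjugate sums of a left and a right multiplication into sums of the same kind, and the rest is algebra. The geometric input is H\"older's inequality and the triangle inequality. The equality case of Clarkson's inequality is not needed.
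\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the following result of Sherman \cite{S1}.

\begin{thm}\label{T:main}
Fix $p\in[1,\infty]$ with $p\ne2$. For von Neumann algebras $\M$ and $\N$, each of these conditions implies the other:
\begin{enumerate}
\item there is a Jordan *-isomorphism of $\M$ onto $\N$;
\item there is a linear isometry of $L^p(\M)$ onto $L^p(\N)$.
\end{enumerate}
\end{thm}

The endpoints $p=1,\infty$ go back to Kadison \cite{K}, and (1) $\to$ (2) is a matter of transporting the construction of $L^p$. The substance lies in Sherman's description of the isometries themselves.

\begin{thm}\label{T:BS}
Suppose that $1<p<\infty$, $p\ne2$, and that $T$ is a linear isometry of $L^p(\M)$ onto $L^p(\N)$. One can then find a Jordan *-isomorphism $J$ of $\M$ onto $\N$ and a unitary $w\in\N$ for which
\begin{equation}\label{E:BS}
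T(\varphi^{1/p})=w(\varphi\circ J^{-1})^{1/p},\qquad \varphi\in\M_*^+.
\end{equation}
\end{thm}

Earlier, Yeadon \cite{Y} had settled the semifinite case, and Watanabe \cite{W1,W2} had studied *-preserving isometries. We know of two proofs in full generality, both due to Sherman. Both start from the equality case of the noncommutative Clarkson inequality \cite{Ko,RX}. The proof in \cite{S1} matches the centers, splits off the abelian summands, and uses semi-inner products to show that each column $L^p(\M)e$ goes to the sum of a column and a row. It then shows that this splitting is independent of $e$, and extends the resulting map of projection lattices to the algebras. The proof in \cite{S2}, which also reaches $0<p\le1$, avoids semi-inner products but needs a separate argument for finite type I summands.

We work instead with the linear space $\D(\M)$ of operators $\xi\mapsto a\xi+\xi b$ on $L^p(\M)$, where $a,b\in\M$. The identity
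\begin{equation}\label{E:peirce}
e\xi+\xi f=\xi+e\xi f-(1-e)\xi(1-f)
\end{equation}
expresses such an operator, when $e$ and $f$ are projections, through two contractive projections on $L^p(\M)$. For suitable $e$ and $f$ these can be recognized from the norm, and it follows that $T\D(\M)T^{-1}=\D(\N)$. A commutator calculation finds the maximal algebras inside $\D(\M)$. One of them is carried onto the right action of $\N$, and this correspondence is $J$. Thus $J$ is linear, bijective and Jordan from the moment it is defined. No summand needs special treatment, and there is no lattice map to extend.

Several ideas here are borrowed. The use of corners and their orthocomplements comes from \cite{S1}, as does the last step, which produces $w$. Conjugating hermitian operators by an isometry is Lumer's method \cite{L}. Sourour \cite{So} and Huang and Sukochev \cite{HS} applied it to symmetric operator spaces over semifinite algebras, where they proved that all hermitian operators have the form $\xi\mapsto a\xi+\xi b$, and then singled out one-sided multiplications by squaring. Lemma \ref{T:alg} is a version of that second step. Identity \eqref{E:peirce} is the familiar relation between Peirce projections in a Jordan triple; compare their use in \cite{DFR}. Our contribution is to use \eqref{E:peirce} in place of a classification of hermitian operators, which makes the method work without a trace, and to replace the Clarkson theorem by the few lines of Lemma \ref{T:orth}.

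\section{Background}

All isometries are complex linear. We write $c(x)$ for the central support of $x\in\M$, and $s_\ell,s_r$ for left and right supports. Two results from \cite{K} are needed for Theorem \ref{T:main}, though not for Theorem \ref{T:BS}.

\begin{thm}[{\cite[Theorems 7 and 10]{K}}]\label{T:kadison}
Linearly isometric von Neumann algebras are Jordan *-isomorphic. If $J$ is a Jordan *-isomorphism of $\M$ onto $\N$, there is a central projection $z\in\M$ with
\begin{equation}\label{E:jordan}
J(x)J(y)=J(zxy+(1-z)yx),\qquad x,y\in\M.
\end{equation}
\end{thm}

For a *-preserving linear bijection $J$, equation \eqref{E:jordan} says that $J(z)$ is a central projection and that $J$ is the direct sum of a *-isomorphism $z\M\to J(z)\N$ and a *-antiisomorphism $(1-z)\M\to J(1-z)\N$.

We use Haagerup's $L^p$ spaces \cite{H}, for which our reference is \cite[Chapter II]{T}. Choose a faithful normal semifinite weight $\omega$ on $\M$. The crossed product $\M\rtimes_{\sigma^\omega}\mathbb{R}$ is generated by $\M$ and a unitary group $\lambda_t$, and it carries the dual action $\theta$. A normal weight $\varphi$ on $\M$ has the dual weight $\tilde\varphi=\varphi\circ\int\theta_s\,ds$, and the canonical trace $\tau$ is determined by $(d\tilde\omega/d\tau)^{it}=\lambda_t$. Then $L^p(\M)$ consists of the $\tau$-measurable operators with $\theta_s(\xi)=e^{-s/p}\xi$, and $L^\infty(\M)=\M$. For $p<\infty$ it is spanned by its positive elements, which are the operators $\varphi^{1/p}=(d\tilde\varphi/d\tau)^{1/p}$ with $\varphi\in\M_*^+$. Up to canonical isomorphism, none of this depends on $\omega$.

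Let $1\le p<\infty$, and write $L^p$ for $L^p(\M)$. Supports of elements of $L^p$ lie in $\M$, and $\|\xi\|^p=\|\xi^*\|^p=\Tr|\xi|^p$, where $\Tr$ is evaluation at $1$ on $L^1\simeq\M_*$. H\"older's inequality holds. When $1/p+1/q=1$, the pairing $\Tr(\xi\eta)=\Tr(\eta\xi)$ identifies $L^q$ with the dual of $L^p$. A central projection $z$ commutes with $L^p$ and splits it as $L^p(z\M)\oplus_pL^p((1-z)\M)$.

For $a\in\M$ put $L_a\xi=a\xi$ and $R_a\xi=\xi a$. The next fact is the $L^p$ form of the commutation theorem for the standard representation.

\begin{thm}[{\cite[Proposition II.35]{T}; \cite[Lemma 1.1, Theorem 1.5]{JS}}]\label{T:comm}
For $a\in\M$ we have $\|L_a\|=\|R_a\|=\|a\|$. A bounded operator on $L^p(\M)$ which commutes with every $R_a$ equals $L_w$ for some $w\in\M$.
\end{thm}

We also need the standard equivalence
\begin{equation}\label{E:central}
aL^pb=\{0\}\iff c(a)c(b)=0,\qquad a,b\in\M.
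\end{equation}
To see the forward implication, put $z=\bigvee_{\xi\in L^p}s_\ell(\xi b)$. This projection is invariant under unitary conjugation, so it is central. From $L^p(1-z)b=\{0\}$ we get $c(b)\le z$, and from $aL^pb=\{0\}$ we get $az=0$. The converse is clear.

Call $\xi,\eta\in L^p$ \textbf{orthogonal} if $\xi^*\eta=\xi\eta^*=0$, that is, if their left supports are orthogonal and so are their right supports. For $S\subset L^p$, let $s_\ell(S)$ and $s_r(S)$ be the suprema of the left and right supports of its elements. The set of vectors orthogonal to all of $S$ is then
\begin{equation}\label{E:perp}
S^\perp=(1-s_\ell(S))\,L^p\,(1-s_r(S)).
\end{equation}
As in \cite{S1}, a subspace $eL^pf$ with $e,f$ projections is called a \textbf{corner}.

\section{Corners and multiplication operators}

Our two geometric lemmas are only needed for $p>2$, where $|\xi|^2$ lies in the Banach space $L^{p/2}$ and has norm $\|\xi\|^2$. Their conclusions are known. The first follows from \cite{Ko}, and the second from the uniqueness of contractive projections in smooth spaces \cite{CS}. We prove both directly.

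\begin{lem}\label{T:orth}
For $2<p<\infty$, an isometry $T:L^p(\M)\to L^p(\N)$ takes orthogonal pairs to orthogonal pairs.
\end{lem}

\begin{proof}
Let $\xi_0,\eta_0$ be orthogonal unit vectors, with images $\xi,\eta$. For $t>0$ we have $|\xi_0\pm t\eta_0|^p=|\xi_0|^p+t^p|\eta_0|^p$, and therefore
\begin{equation}\label{E:flat}
\|\xi\pm t\eta\|^2=(1+t^p)^{2/p}\le1+t^p.
\end{equation}
The operator $h=|\xi|^{p-2}$ is a unit vector of $L^{p/(p-2)}$, the dual of $L^{p/2}$. By H\"older's inequality and \eqref{E:flat},
$$1+t^2\Tr(h|\eta|^2)=\tfrac12\Tr\big(h|\xi+t\eta|^2\big)+\tfrac12\Tr\big(h|\xi-t\eta|^2\big)\le1+t^p.$$
Since $p>2$, letting $t\to0$ gives $\|\eta h^{1/2}\|_2^2=\Tr(h|\eta|^2)=0$. The support of $h$ is $s_r(\xi)$, so $\eta\xi^*=0$. The pair $\xi^*,\eta^*$ also satisfies \eqref{E:flat}, so $\eta^*\xi=0$ as well.
\end{proof}

\begin{lem}\label{T:proj}
For $2<p<\infty$, the only contractive projection of $L^p$ onto a corner $eL^pf$ is $L_eR_f$.
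\end{lem}

\begin{proof}
If $\xi^*\eta=0$, then $|\xi+\eta|^2=|\xi|^2+|\eta|^2$, and the triangle inequality in $L^{p/2}$ gives $\|\xi+\eta\|^2\le\|\xi\|^2+\|\eta\|^2$. Taking adjoints, the same inequality holds if $\xi\eta^*=0$.

Let $Q$ be a contractive projection onto $eL^pf$. It suffices to show that $e\zeta f=0$ whenever $Q\zeta=0$. For $s>0$, the map $Q$ sends
$$\zeta-(s+1)e\zeta f=-s\,e\zeta f+e\zeta(1-f)+(1-e)\zeta$$
to $-(s+1)e\zeta f$. Two applications of the inequality above yield
$$(s+1)^2\|e\zeta f\|^2\le s^2\|e\zeta f\|^2+\|e\zeta(1-f)\|^2+\|(1-e)\zeta\|^2.$$
Now let $s\to\infty$.
\end{proof}

The third lemma is algebraic and holds for $1\le p<\infty$. Put
$$\D(\M)=\{L_a+R_b\mid a,b\in\M\}.$$
For a central projection $z$, put
$$R^z_x=R_{zx}+L_{(1-z)x},\qquad \R_z(\M)=\{R^z_x\mid x\in\M\}.$$
Then $\|R^z_x\|=\|x\|$ and
\begin{equation}\label{E:product}
R^z_yR^z_x=R^z_{zxy+(1-z)yx},
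\end{equation}
so $\R_z(\M)$ is an algebra contained in $\D(\M)$. In particular, $\R_1(\M)$ is the algebra of right multiplications.

\begin{lem}\label{T:alg}
Every algebra of operators $\A\subset\D(\M)$ is contained in some $\R_z(\M)$. If $\A\supset\R_1(\M)$, then $\A=\R_1(\M)$.
\end{lem}

\begin{proof}
For $a\in\M$ let $\gamma(a)=\bigvee_{x\in\M}c([x,a])$. If $y$ is a central projection, then $ya$ is central exactly when $y\gamma(a)=0$.

Suppose that $L_a+R_b\in\A$. Squaring shows that $L_aR_b\in\D(\M)$. For $x,x'\in\M$, the double commutator $[L_x,[R_{x'},\,\cdot\,]]$ vanishes on $\D(\M)$, and it sends $L_aR_b$ to $L_{[x,a]}R_{[b,x']}$. Hence \eqref{E:central} gives
\begin{equation}\label{E:gamma}
\gamma(a)\gamma(b)=0.
\end{equation}

Suppose that also $L_{a'}+R_{b'}\in\A$, and let $y=\gamma(a)\gamma(b')$. By \eqref{E:gamma}, $yb$ and $ya'$ are central. So $y\gamma(a+a')=y\gamma(a)=y$ and $y\gamma(b+b')=y\gamma(b')=y$. Applying \eqref{E:gamma} to $L_{a+a'}+R_{b+b'}\in\A$, we get $y=0$.

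Let $z$ be the supremum of $\gamma(b)$ over all pairs $(a,b)$ with $L_a+R_b\in\A$. For each such pair, $za$ and $(1-z)b$ are now central, so $L_a+R_b=R^z_{a+b}$. Thus $\A\subset\R_z(\M)$.

If $\A\supset\R_1(\M)$, then on $(1-z)L^p$ every right multiplication is a left multiplication, and so commutes with all right multiplications. Therefore $(1-z)\M$ is abelian, and $\R_z(\M)=\R_1(\M)$.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:BS}}

We begin by constructing the isometry induced by a Jordan *-isomorphism. This is known (see \cite{W2,S1}), and we include the argument for completeness.

\begin{lem}\label{T:induced}
Let $J:\M\to\N$ be a *-preserving linear bijection satisfying \eqref{E:jordan}, and let $1\le p<\infty$. There is a surjective isometry $J_p:L^p(\M)\to L^p(\N)$ with
$$J_p(\varphi^{1/p})=(\varphi\circ J^{-1})^{1/p},\qquad J_pR^z_xJ_p^{-1}=R_{J(x)}\qquad(\varphi\in\M_*^+,\ x\in\M).$$
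\end{lem}

\begin{proof}
Splitting along $z$ and $J(z)$, we may assume that $J$ is a *-isomorphism ($z=1$) or a *-antiisomorphism ($z=0$). Build $L^p(\N)$ from the weight $\omega\circ J^{-1}$. By the KMS condition, its modular group is $J\sigma^\omega_tJ^{-1}$ in the first case and $J\sigma^\omega_{-t}J^{-1}$ in the second.

Accordingly, $J$ extends to a *-isomorphism or *-antiisomorphism $\tilde J$ of the crossed products with $\tilde J(\lambda_t)=\lambda_t$. In the first case this is immediate. In the second, let $\M$ act on $H$, and let $\N$ act on the conjugate space by $J(x)\bar v=\overline{x^*v}$. The crossed product acts on $L^2(\mathbb{R},H)$ by $(x\zeta)(t)=\sigma^\omega_{-t}(x)\zeta(t)$ and $(\lambda_s\zeta)(t)=\zeta(t-s)$. Take $\tilde J(y)=Vy^*V^{-1}$, where $(V\zeta)(t)=\overline{\zeta(-t)}$.

The map $\tilde J$ intertwines the dual actions, as one sees on generators. So it carries $\tilde\varphi$ to the dual weight of $\varphi\circ J^{-1}$, and, since it fixes $\lambda_t$, it preserves the canonical traces. It therefore extends to the measurable operators. Its restriction $J_p$ maps $L^p(\M)$ onto $L^p(\N)$ and satisfies both formulas. It is isometric because $|J_p\xi|$ equals $J_p|\xi|$ in the first case and $J_p|\xi^*|$ in the second.
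\end{proof}

Theorem \ref{T:kadison} and Lemma \ref{T:induced} give (1) $\to$ (2) of Theorem \ref{T:main} for $p<\infty$. For $p=\infty$, the map $J$ is itself isometric by \eqref{E:jordan}. The implication (2) $\to$ (1) for $p=\infty$ is in Theorem \ref{T:kadison}, and the case $p=1$ reduces to it by taking Banach space adjoints. For all other $p$ it is contained in Theorem \ref{T:BS}.

\bigskip

From now on, $T:L^p(\M)\to L^p(\N)$ is a surjective isometry, with $1<p<\infty$ and $p\ne2$.

\begin{lem}\label{T:pair}
Assume that $p>2$. If projections $e,f\in\M$ satisfy $c(e)=c(f)$ and $c(1-e)=c(1-f)$, then there are projections $a,b\in\N$ with
$$T(L_e+R_f)T^{-1}=L_a+R_b.$$
\end{lem}

\begin{proof}
Put $X=eL^p(\M)f$ and $Y=(1-e)L^p(\M)(1-f)$. The projection $e-s_\ell(X)$ annihilates $L^p(\M)f$ and lies under $c(f)$, so it is zero by \eqref{E:central}. Likewise $s_r(X)=f$. Thus $X^\perp=Y$ by \eqref{E:perp}, and in the same way $Y^\perp=X$.

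By Lemma \ref{T:orth}, applied to $T$ and $T^{-1}$, the spaces $TX$ and $TY$ are also orthocomplements of each other. Let $a=s_\ell(TX)$ and $b=s_r(TX)$. Then
$$TY=(1-a)L^p(\N)(1-b),\qquad TX\subset aL^p(\N)b\subset(TY)^\perp=TX.$$
Conjugation by $T$ preserves contractive projections, so Lemma \ref{T:proj} gives
$$TL_eR_fT^{-1}=L_aR_b,\qquad TL_{1-e}R_{1-f}T^{-1}=L_{1-a}R_{1-b}.$$
Subtract these equations and use \eqref{E:peirce}.
\end{proof}

\begin{lem}\label{T:D}
$T\D(\M)T^{-1}=\D(\N)$.
\end{lem}

\begin{proof}
Under the trace pairing, the adjoint of $L_a+R_b$ on $L^p$ is $R_a+L_b$ on $L^q$. Passing to the adjoint of $T^{-1}$ if necessary, we may therefore assume that $p>2$. By symmetry it is enough to prove the inclusion $\subset$.

Given a projection $e\in\M$, set
$$y=c(e)c(1-e),\qquad g=(1-y)e,\qquad f=y(1-e)+g.$$
The projections $y$ and $g=1-c(1-e)$ are central. The projections $e$ and $f$ agree on the summand $(1-y)\M$. On $y\M$ they are complementary, and both have central support $y$ there. So Lemma \ref{T:pair} applies to $(e,f)$, as it does to $(e,e)$, $(y,y)$ and $(g,g)$. Since $e+f=y+2g$,
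$$2L_e=(L_e+R_e)+(L_e+R_f)-\tfrac12(L_y+R_y)-(L_g+R_g).$$
Also $R_e=(L_e+R_e)-L_e$. Hence each of $TL_eT^{-1}$ and $TR_eT^{-1}$ has the form $L_a+R_b$, with $a,b\in\N$ of norm at most $3$.

If $0\le x\le1$ in $\M$, binary expansion gives $x=\sum_{k\ge1}2^{-k}e_k$ with spectral projections $e_k$. The corresponding series of coefficients converge in norm, so $TL_xT^{-1}$ and $TR_xT^{-1}$ belong to $\D(\N)$. Such elements $x$ span $\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BS}]
By Lemma \ref{T:D}, $T^{-1}\R_1(\N)T$ is an algebra inside $\D(\M)$. By Lemma \ref{T:alg}, it lies in some $\R_z(\M)$. Then $T\R_z(\M)T^{-1}$ is an algebra inside $\D(\N)$ which contains $\R_1(\N)$, so the two are equal by the same lemma. The equation
\begin{equation}\label{E:J}
TR^z_xT^{-1}=R_{J(x)},\qquad x\in\M,
\end{equation}
thus defines a unital isometric linear bijection $J:\M\to\N$. It satisfies \eqref{E:jordan} because of \eqref{E:product}.

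Recall that a contraction with a contractive inverse is unitary. If $u\in\M$ is unitary, then $J(u)$ and $J(u^*)$ are mutually inverse contractions, so $J(u^*)=J(u)^*$. Since unitaries span $\M$, the map $J$ is *-preserving. It is therefore a Jordan *-isomorphism.

By \eqref{E:J} and Lemma \ref{T:induced}, the surjective isometry $TJ_p^{-1}$ of $L^p(\N)$ commutes with all right multiplications, and so does its inverse. Theorem \ref{T:comm} gives $TJ_p^{-1}=L_w$, where $w\in\N$ is a contraction with a contractive inverse. So $w$ is unitary, and evaluating $T=L_wJ_p$ at $\varphi^{1/p}$ gives \eqref{E:BS}.
\end{proof}

\section{Remarks on the proof}

\S 1. The hypothesis $p\ne2$ enters only through the comparison of $t^2$ with $t^p$ in Lemma \ref{T:orth}. We never have to show that isometries preserve orthogonality for $p<2$, because the conclusion of Lemma \ref{T:D} passes to the dual space. This is what makes the Clarkson theorem unnecessary.

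\bigskip

\S 2. Lemma \ref{T:pair} involves only corners which are already orthocomplements, and for these the image under $T$ is evident. The images of rows and columns, which take up much of the argument in \cite{S1}, are never computed. The passage from two-sided to one-sided multiplications is instead the linear identity in the proof of Lemma \ref{T:D}.

\bigskip

\S 3. The argument depends on duality, so it does not recover the extension to $0<p<1$ obtained in \cite{S2}. It also depends on surjectivity, since we conjugate by $T$. For isometries which are not onto, see \cite{Y,JRS,S3}.

\end{document}
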